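\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\CW}{\mathcal{CW}}
\newcommand{\sV}{\mathsf V}
\newcommand{\de}{\mathrm d}

\title[Strong Approximation via Adapted Optimal Transport]{Strong Approximation via Adapted Optimal Transport: Causal Couplings and Sharp Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Koml\'os--Major--Tusn\'ady theorem couples a random walk with Brownian motion up to a logarithmic error, but the coupling looks into the future. It therefore does not control quantities that depend on the filtration, such as values of optimal stopping problems.\\
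We determine the accuracy of couplings that do not anticipate. Suppose that two step distributions have exponential moments, and that their moments first differ at order $r\ge3$. Up to logarithms, the best almost sure error of a causal coupling after $n$ steps is $n^{1/(2+(r-2)2^r)}$, and the best error in $L^q$, $q\ge 2r-2$, is $n^{1/(2+(r-2)2^{r-1})}$. For simple random walk and Brownian motion the exponents are $1/34$ and $1/18$. We also show that simple random walk converges to Brownian motion in adapted Wasserstein distance at the exact rate $\log n/\sqrt n$. As a consequence of the causal bounds, the error estimate for binomial approximations of path-dependent optimal stopping problems improves from $n^{-1/4}$ to $n^{-4/9}$, up to logarithms.
\end{abstract}

\maketitle

\section{Introduction and main results}

Strong approximation reduces questions about random walks to questions about Brownian motion by placing the two processes on one probability space, close to each other. For problems that involve decisions over time, the construction must also respect the order in which information arrives.

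Let $\mu\ne\nu$ be laws on $\R$ with mean $0$, variance $1$ and $\int e^{b|x|}(\mu+\nu)(\de x)<\infty$ for some $b>0$. The main case is that one of them is the standard normal law $\gamma$. We look for walks $X_t=\xi_1+\dots+\xi_t$ and $Y_t=\eta_1+\dots+\eta_t$ with the following properties:
\begin{enumerate}[label=(\Roman*)]
\item\label{I} \emph{Marginals:} $(\xi_t)$ is i.i.d.\ with law $\mu$, and $(\eta_t)$ is i.i.d.\ with law $\nu$.
\item\label{II} \emph{Accuracy:} $\Delta_n:=\max_{t\le n}|X_t-Y_t|$ is small.
\item\label{III} \emph{Causality:} for every $t$, the step $\xi_t$ is independent of $(\xi_s,\eta_s)_{s<t}$.
\end{enumerate}
A coupling satisfying \ref{I} and \ref{III} is called \emph{causal}. It describes an online procedure that reads $\xi_t$ and must output $\eta_t$ at once, possibly using extra randomness. Under such a coupling, every stopping rule for $Y$ is a randomized stopping rule for $X$.

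Without \ref{III}, the optimal order of $\Delta_n$ is $\log n$, by the theorem of Koml\'os, Major and Tusn\'ady (KMT) \cite{KMT} and the lower bound of B\'artfai \cite{Bartfai}. The KMT construction starts from the endpoint of the walk and so violates \ref{III}. Error bounds for path-dependent stopping problems have instead relied on the Skorokhod embedding, whose error is about $n^{1/4}$. To our knowledge, it has remained open whether a causal KMT theorem exists and, if not, what the optimal rate is. We answer both questions.

Our approach resembles an idea of Ansari and Wiesel \cite{AW}. They control dependence measures, which are not weakly continuous, by treating the conditional law as a random object, comparing conditional laws in Wasserstein distance, and transferring the resulting rates to the functional. We study conditional laws along the path of a walk. In Sections \ref{sec:lower} and \ref{sec:upper}, the object we analyze and steer is the conditional law of the coupling error given the past of $Y$. In Section \ref{sec:donsker}, the error per block is a conditional Wasserstein distance in their sense, attained by the Knothe--Rosenblatt coupling.

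\subsection{Rates for causal couplings}

Write $\mu_j,\nu_j$ for the $j$-th moments. They determine $\mu$ and $\nu$, so
\[
r:=\min\{j:\mu_j\neq\nu_j\}\ge3
\]
is finite. Put
\begin{equation}\label{eq:kappa}
\kappa_0:=2+(r-2)2^{r},\qquad \kappa_1:=2+(r-2)2^{r-1}.
\end{equation}
Our first main result identifies the almost sure exponent.

\begin{theorem}\label{thm:as}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item There is a causal coupling with $\Delta_n=O\big(n^{1/\kappa_0}(\log n)^{10}\big)$ almost surely.
\item If $n\ge3$, $\varepsilon\in(0,1]$ and $\varepsilon n^{1/\kappa_0}\ge\log n$, then every causal coupling satisfies
\[
\P\big(\Delta_n\le\varepsilon n^{1/\kappa_0}\big)\le C\varepsilon ,
\]
where $C$ depends only on $\mu,\nu$. In particular, the event $\{\Delta_n=o(n^{1/\kappa_0})\}$ has probability zero under every causal coupling.
\end{enumerate}
\end{theorem}

Thus there is no causal KMT theorem for any pair $\mu\ne\nu$. Our second result shows that the exponent changes when the error is measured by high moments.

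\begin{theorem}\label{thm:Lq}
Let $q\in[1,\infty)$. For all large $n$,
\[
\inf_{\textnormal{causal}}\|\Delta_n\|_q\le C\,n^{1/\kappa_1}(\log n)^{10},
\qquad\text{and, if }q\ge2r-2,\qquad
\inf_{\textnormal{causal}}\|\Delta_n\|_q\ge c\,n^{1/\kappa_1}.
\]
\end{theorem}

Both theorems are symmetric in $\mu$ and $\nu$, although \ref{III} is not. When the other law is $\gamma$, they give the following exponents. The last column refers to Corollary \ref{cor:stop} below.
\[
\begin{array}{l|c|c|c|c}
\text{step distribution}&r&1/\kappa_0&1/\kappa_1&1/2-1/\kappa_1\\\hline
\text{nonzero third moment}&3&1/10&1/6&1/3\\
\tfrac12\delta_{-1}+\tfrac12\delta_1&4&1/34&1/18&4/9\\
\tfrac16\delta_{-\sqrt3}+\tfrac23\delta_0+\tfrac16\delta_{\sqrt3}&6&1/258&1/130&32/65
\end{array}
\]

\subsection{The rate in the adapted Donsker theorem}

One can instead require causality in both directions and allow a short look-ahead. Let $S$ be simple symmetric random walk, let $S^n_t:=n^{-1/2}S_{\lfloor nt\rfloor}$, and let $B$ be Brownian motion on $[0,1]$. Following \cite{BBPSZ}, a coupling of $S^n$ and $B$ is \emph{$\varepsilon$-bicausal} if, for all $t$, the path of each process up to time $t$ is conditionally independent of the other process, given the path of the latter up to time $(t+\varepsilon)\wedge1$. The adapted Wasserstein distance is
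\[
\AW(S^n,B):=\inf\big\{\varepsilon+\E\|S^n-B\|_\infty:\ \varepsilon\ge0,\ \text{the coupling is $\varepsilon$-bicausal}\big\}.
\]
The best bound we know of is of order $n^{-1/3}$ up to a logarithm \cite{BBPSZ}. Our third result gives the exact order.

\begin{theorem}\label{thm:donsker}
There are $c,C>0$ such that, for all large $n$,
\[
c\,\frac{\log n}{\sqrt n}\le\AW(S^n,B)\le C\,\frac{\log n}{\sqrt n}.
\]
\end{theorem}

\subsection{Rates for optimal stopping}

Let $\Psi(t,\omega)$ be a payoff, defined for $t\in[0,1]$ and c\`adl\`ag paths $\omega$, such that for some $L>0$
\begin{equation}\label{eq:lip}
|\Psi(t,\omega)-\Psi(s,\omega')|\le Le^{L(\|\omega\|_\infty+\|\omega'\|_\infty)}\big(|t-s|^{1/2}+\|\omega_{\cdot\wedge t}-\omega'_{\cdot\wedge s}\|_\infty\big).
\end{equation}
This allows Lipschitz functions of a Black--Scholes price, its running maximum and its time integral. With $Y^n_t:=n^{-1/2}Y_{\lfloor nt\rfloor}$, define
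\[
\sV:=\sup_\tau\E\,\Psi(\tau,B),\qquad \sV_n(\nu):=\sup_\tau\E\,\Psi(\tau/n,Y^n).
\]
The suprema run over stopping times of $B$ with values in $[0,1]$, and of $Y$ with values in $\{0,\dots,n\}$, respectively.

\begin{corollary}\label{cor:stop}
Let $\nu\ne\gamma$, and define $r$ and $\kappa_1$ for the pair $(\gamma,\nu)$. For all large $n$,
\[
|\sV_n(\nu)-\sV|\le C\,n^{-1/2+1/\kappa_1}(\log n)^{10}.
\]
For the symmetric binomial tree the bound is $Cn^{-4/9}(\log n)^{10}$.
\end{corollary}

\begin{remark}
We do not determine the optimal powers of $\log n$ in Theorems \ref{thm:as} and \ref{thm:Lq}. For $q<2r-2$, our results only place the $L^q$-exponent in $[1/\kappa_0,1/\kappa_1]$. The lower bounds concern couplings, and we do not claim that Corollary \ref{cor:stop} is sharp.
\end{remark}

\subsection{Literature review}

\noindent\textbf{Strong approximation:} The Skorokhod embedding gives the exponent $1/4$ \cite{Strassen}, and Kiefer \cite{Kiefer} showed that this scheme does no better. Cs\"org\H o and R\'ev\'esz \cite{CR} went below $1/4$ by coupling block sums through quantiles. Both methods look a limited distance ahead and can be made causal by delaying the output. For the block method this leads to the exponent $1/(2r-2)$ under Cram\'er's condition, which excludes lattice walks. Both exponents in \eqref{eq:kappa} are strictly better for every $r$. We know of no earlier polynomial lower bound that applies to all causal couplings.

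\noindent\textbf{Adapted optimal transport:} Causal couplings are studied in \cite{Lassalle,BBLZ}, and their relation to optimal stopping in \cite{BBBE,BBPSZ}. Quantitative results for a fixed number of periods include \cite{BBBW,AW,Wang}. The rule by which we draw $\eta_t$ from a prescribed conditional law is the intertwining construction of Rogers and Pitman \cite{RP} and Diaconis and Fill \cite{DF}. What is new is the family of conditional laws and the feedback that stabilizes it. The proof of Theorem \ref{thm:donsker} uses KMT couplings within blocks, as does \cite{BBPSZ}. Its new element is a noisy preview of the next block, which works like dithering with error feedback in signal quantization.

\noindent\textbf{Optimal stopping:} For path-dependent Lipschitz payoffs, Kifer \cite{Kifer} proved the binomial error bound $n^{-1/4}(\log n)^{3/4}$. His result also covers game options, which we do not treat. Faster rates are known for smooth Markovian payoffs; see \cite{LR}.

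\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes notation and states the results we quote. The lower bounds of Theorems \ref{thm:as} and \ref{thm:Lq} are proved in Section \ref{sec:lower}, and the upper bounds in Section \ref{sec:upper}. Section \ref{sec:donsker} treats the adapted Donsker theorem and Section \ref{sec:stop} treats optimal stopping. Two analytic lemmas are proved in the appendix.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{General notation}

Constants $c,C>0$ may change between occurrences. They may depend on $\mu,\nu,q,L$, but never on $n$ or on the coupling. We write
\[
D_t:=X_t-Y_t,\qquad \cF_t:=\sigma(\eta_s:s\le t),\qquad \cG_t:=\sigma(\xi_s,\eta_s:s\le t).
\]
The Fourier transform is $\hat f(\theta)=\int e^{i\theta x}f(x)\,\de x$. Relative entropy is denoted by $H(\cdot\,|\,\cdot)$, and $\Phi$ is the distribution function of $\gamma$.

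\subsection{Optimal transport}

Let $\pi=\pi_1\otimes\pi_x$ be a law on $\R^2$. The quadratic version of the conditional Wasserstein distance of \cite{AW} between $\pi$ and $\pi_1\otimes\gamma$ is
\[
\CW_2(\pi,\pi_1\otimes\gamma)^2=\int\cW_2(\pi_x,\gamma)^2\,\pi_1(\de x).
\]
No optimization over couplings of the first marginals is needed, because the second kernel is constant.

\begin{lemma}\label{lem:KR}
Let $(R,W)\sim\pi$, and suppose that each $\pi_x$ has a continuous distribution function $F_x$. Then $V:=\Phi^{-1}(F_R(W))$ has law $\gamma$, is independent of $R$, and
\[
\E(V-W)^2=\CW_2(\pi,\pi_1\otimes\gamma)^2\le2H(\pi\,|\,\gamma\otimes\gamma).
\]
\end{lemma}

\begin{proof}
Given $R=x$, the pair $(W,V)$ is the quantile coupling of $\pi_x$ and $\gamma$, which is optimal for $\cW_2$. Now use Talagrand's inequality $\cW_2(\pi_x,\gamma)^2\le2H(\pi_x|\gamma)$ \cite{Talagrand} and the chain rule for relative entropy.
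\end{proof}

\subsection{Concentration and bridges}

\begin{lemma}[{\cite[Theorem 3.5]{Pinelis}}]\label{lem:pinelis}
Let $d_1,\dots,d_t$ be martingale differences in a separable Hilbert space, with $\|d_s\|\le b_s$ for constants $b_s$. Then
$\P(\|\sum_sd_s\|\ge x)\le2\exp\big(-x^2/(2\sum_sb_s^2)\big)$ for all $x>0$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.4]{Chatterjee}}]\label{lem:bridge}
There are universal constants $C,\lambda_0>0$ with the following property. For $k\ge2$ and every possible value $b$ of $S_k$, the walk conditioned on $S_k=b$ can be coupled with a Brownian bridge $\beta$ on $[0,k]$ so that
\[
\E\exp\Big(\lambda\max_{i\le k}\big|S_i-ib/k-\beta(i)\big|\Big)\le k^C\exp(C\lambda^2b^2/k),\qquad 0<\lambda<\lambda_0 .
\]
\end{lemma}

\section{Lower bounds for causal couplings}\label{sec:lower}

We study the conditional moments of $D_t$ given $\cF_t$. The mismatch $\mu_r\ne\nu_r$ gives the $r$-th conditional moment a drift, which can be offset only by fluctuations of lower moments. A moment that fluctuates and yet stays bounded needs a restoring drift, and this again requires fluctuations of lower moments. Each step down the chain costs a square root.

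\begin{proposition}\label{prop:lower}
Let $n\ge3$ and consider any causal coupling.
\begin{enumerate}[label=(\alph*)]
\item If $a\ge\log n$, then $\P(\Delta_n\le a)\le C(a^{\kappa_0}/n)^{2^{-r}}$.
\item If $a=\max(1,\|\Delta_n\|_{2r-2})$, then $a^{\kappa_1}\ge cn$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a) put $\ell=0$ and $\tau=\inf\{t:|D_t|>a\}$. In case (b) put $\ell=1$ and $\tau=\infty$. Let $N:=n/a^2$. If $N<1$, both claims are trivial, so assume $N\ge1$. For $0\le j\le r$ define
\begin{gather*}
m_j(t):=\E\big[(D_t/a)^j\1_{\{\tau>t\}}\,\big|\,\cF_t\big],\qquad
b_j(t):=\E\big[(D_t/a)^j\1_{\{\tau=t\}}\,\big|\,\cF_t\big],\\
d_j(t):=m_j(t)+b_j(t)-m_j(t-1).
\end{gather*}
In both cases, $\|m_j(t)\|_2\le1$ for $j\le r-1$ and $\|m_r(t)\|_1\le1$. In case (b), $b_j=0$. In case (a) we have $|m_j|\le1$, and on $\{\tau\le n\}$
\[
|D_\tau|\le a+\max_{t\le n}(|\xi_t|+|\eta_t|).
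\]
Each fixed $L^q$-norm of this maximum is at most $C\log n\le Ca$. By Jensen's inequality, in both cases
\begin{equation}\label{eq:kill}
\sum_{t\le n}\E\big[|b_j(t)|+|m_j(t)b_j(t)|+b_j(t)^2\big]\le C.
\end{equation}

\emph{Step 1: a recursion.} Multiply the identity $(D_t+\eta_t)^j=(D_{t-1}+\xi_t)^j$ by $a^{-j}\1_{\{\tau>t-1\}}$, expand, and condition on $\cF_{t-1}$. Since $\xi_t$ is independent of $\cG_{t-1}$, we obtain
\[
\sum_{i=0}^j\binom ji a^{-i}\,\E\big[\eta_t^i\,(m_{j-i}(t-1)+d_{j-i}(t))\,\big|\,\cF_{t-1}\big]
=\sum_{i=0}^j\binom jia^{-i}\mu_i\,m_{j-i}(t-1).
\]
Now $\eta_t$ is independent of $\cF_{t-1}$, and $\mu_i=\nu_i$ for $i<r$. Hence
\begin{equation}\label{eq:rec}
\E[d_j(t)\,|\,\cF_{t-1}]+A_j(t)=\1_{\{j=r\}}\,a^{-r}(\mu_r-\nu_r)\,m_0(t-1),
\end{equation}
where
\[
A_j(t):=\sum_{i=1}^j\binom jia^{-i}\,\E[\eta_t^i\,d_{j-i}(t)\,|\,\cF_{t-1}].
\]
For $j<r$ put $Q_j:=\sum_{t\le n}\E\,d_j(t)^2$. The conditional Cauchy--Schwarz inequality gives $\|A_j(t)\|_2\le Ca^{-1}\sum_{i<j}\|d_i(t)\|_2$. Summing over $t$,
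\begin{equation}\label{eq:A}
\sum_{t\le n}\|A_j(t)\|_2\le C\sqrt N\sum_{i<j}\sqrt{Q_i},\qquad j\le r.
\end{equation}

\emph{Step 2: the fluctuations.} For $j<r$, sum the expectations of
\[
d_j(t)^2=(m_j(t)+b_j(t))^2-m_j(t-1)^2-2m_j(t-1)\,d_j(t)
\]
over $t\le n$. The terms $m_j(t)^2$ telescope. Using \eqref{eq:kill}, \eqref{eq:rec} and \eqref{eq:A}, we find
\[
Q_j\le C+2\sum_{t\le n}\|m_j(t-1)\|_2\|A_j(t)\|_2\le C+C\sqrt N\sum_{i<j}\sqrt{Q_i}.
\]
In case (b), $m_0\equiv1$ and so $Q_0=0$. Thus $Q_\ell\le C$ in both cases, and induction gives
\[
Q_j\le CN^{1-2^{\ell-j}},\qquad \ell\le j\le r-1.
\]

\emph{Step 3: conclusion.} Take expectations in \eqref{eq:rec} with $j=r$ and sum over $t\le n$. By telescoping and \eqref{eq:kill}, $|\sum_t\E\,d_r(t)|\le C$. Also $\E\,m_0(t-1)\ge\P(\tau>n)$. Therefore
\[
|\mu_r-\nu_r|\,a^{2-r}N\,\P(\tau>n)\le C+C\sqrt N\sum_{i<r}\sqrt{Q_i}\le CN^{1-2^{\ell-r}}.
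\]
By \eqref{eq:kappa}, this reads $\P(\tau>n)\le C(a^{\kappa_\ell}/n)^{2^{\ell-r}}$. This proves (a). It also proves (b), where $\P(\tau>n)=1$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:as} and \ref{thm:Lq}]
Apply (a) with $a=\varepsilon n^{1/\kappa_0}$ and note that $\kappa_02^{-r}\ge1$. This gives the inequality in Theorem \ref{thm:as}(ii). By Fatou's lemma, $\P(\Delta_n=o(n^{1/\kappa_0}))\le C\varepsilon$ for every $\varepsilon\in(0,1]$, so this probability is zero. The lower bound in Theorem \ref{thm:Lq} follows from (b).
\end{proof}

\section{Construction of causal couplings}\label{sec:upper}

We add an independent initial value $Z_0$ to the error, and prescribe the conditional law of $Z_t=Z_0+D_t$ given $\cF_t$. This law will stay close to a fixed density of width $a$. The construction follows the chain of Section \ref{sec:lower}: each conditional moment is stabilized at the price of a much smaller fluctuation of the one below it.

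The parameter $\ell\in\{0,1\}$ indicates where the chain ends. For $\ell=1$ the conditional mean is left to fluctuate. For $\ell=0$ we stabilize the mean as well. In exchange we give up on an event of small probability, whose conditional probability is left to fluctuate.

\subsection{A family of conditional laws}

Let $\mathsf H$ be the Hilbert space of power series $M(z)=\sum_{j\ge0}[M]_jz^j$ with real coefficients and $\|M\|^2:=\sum_j[M]_j^2<\infty$. They are analytic on the unit disk. Multiplication by a bounded analytic function with real coefficients has operator norm at most the supremum of its modulus. The next lemma is proved in Appendix \ref{app:kernel}.

\begin{lemma}\label{lem:kernel}
There are a continuous probability density $\varphi>0$ and a constant $C$ such that $\hat\varphi$ is supported in $[-1/4,1/4]$, $\varphi(x)\le Ce^{-\sqrt{|x|}}$, and the following holds. For $a>0$ and $M\in\mathsf H$, let $\rho[M]$ be the real function with Fourier transform $M(ia\theta)\hat\varphi(a\theta)$, and let $\varphi_a(x):=\varphi(x/a)/a$. Then
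\[
|\rho[M]-\varphi_a|\le C\|M-1\|\,\varphi_a\qquad\text{on }\R.
\]
\end{lemma}

Fix $\ell\in\{0,1\}$ and a large $n$. Set
\[
p:=(\log n)^{-2},\qquad K:=(\log n)^6,\qquad a:=\big(nK^{2^{r-\ell}}\big)^{1/\kappa_\ell},\qquad\delta:=Ka^{2-r}.
\]
Define noise levels $\sigma_j$ and damping rates $\lambda_j$ by
\[
\sigma_j:=\frac{\delta^{2^{r-1-j}}}{aK}\quad(\ell\le j\le r-1),\qquad
\lambda_j:=\begin{cases}0,&j\le\ell,\\ K\sigma_j^2,&\ell<j\le r-1,\\ \lambda_{r-1},&j\ge r.\end{cases}
\]
For large $n$ we have $\delta\le1$, both sequences are nondecreasing, and $\lambda_j\le1$. Direct substitution gives
\begin{equation}\label{eq:par}
\sigma_{r-1}=a^{1-r},\qquad a\lambda_{j+1}=\sigma_j\quad(\ell\le j\le r-2),\qquad nK\sigma_\ell^2\le1.
\end{equation}
Let $\Lambda$ be the operator on $\mathsf H$ with $[\Lambda M]_j=\lambda_j[M]_j$.

Put $h(x):=\operatorname{sign}(x)-\int\operatorname{sign}\,\de\nu$, so that $|h|\le2$ and $\int h\,\de\nu=0$. Consider
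\[
L_\mu(z):=\int e^{zx/a}\mu(\de x),\qquad L_\nu(z):=\int e^{zx/a}\nu(\de x),\qquad L_h(z):=\int h(x)e^{zx/a}\nu(\de x),
\]
and define $u$ and $v$ by
\begin{equation}\label{eq:uv}
\frac{L_h}{L_\nu}=\frac za\,u(z),\qquad \frac{L_\mu}{L_\nu}=1+\frac{z^r}{a^r}\,v(z).
\end{equation}
As $a\to\infty$, uniformly on the closed unit disk, $u\to\int|x|\,\nu(\de x)>0$ and $v\to(\mu_r-\nu_r)/r!$. So for large $n$, the functions $1/u$ and $v$ are analytic and bounded by $C$ there, and they have real coefficients. For $M\in\mathsf H$ and $x\in\R$ define
\begin{equation}\label{eq:update}
G(M):=\frac{a^{1-r}z^{r-1}vM+az^{-1}\Lambda M}{u},\qquad M^x:=(I-\Lambda)M+h(x)\,G(M).
\end{equation}
Both belong to $\mathsf H$, because $\lambda_0=0$.

\begin{lemma}\label{lem:identity}
For every $M\in\mathsf H$, we have $\ \rho[M]*\mu=\int\rho[M^x](\cdot-x)\,\nu(\de x)$.
\end{lemma}

\begin{proof}
By \eqref{eq:uv} and \eqref{eq:update}, $G(M)L_h/L_\nu=a^{-r}z^rvM+\Lambda M$. Hence
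\[
\int e^{zx/a}M^x(z)\,\nu(\de x)=L_\nu\cdot(I-\Lambda)M+L_hG(M)=L_\nu\,(1+a^{-r}z^rv)\,M=L_\mu M.
\]
Set $z=ia\theta$, multiply by $\hat\varphi(a\theta)$, and invert the Fourier transform.
\end{proof}

\subsection{Stability of the conditional laws}

Given $\eta_1,\eta_2,\dots$, define
\[
M_0:=1,\qquad M_t:=(M_{t-1})^{\eta_t},\qquad T:=\inf\{t:\|M_t-1\|>p/2\}.
\]
Then $T$ is an $(\cF_t)$-stopping time.

\begin{lemma}\label{lem:stable}
For large $n$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $\|M-1\|\le p/2$, then $\|M^x-1\|\le p$ for all $x$. If $\ell=1$, then $M^x(0)=M(0)$ for all $M$ and $x$.
\item If $(\eta_t)$ is i.i.d.\ with law $\nu$, then $\P(T\le n)\le Ce^{-c(\log n)^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\le r-2$, let $P_j$ be the projection of $\mathsf H$ onto the span of $z^j$. Let $P_{r-1}$ be the projection onto the closed span of $z^{r-1},z^r,\dots$. Then $P_j\Lambda=\lambda_jP_j$ for $0\le j\le r-1$. We claim that, if $\|M-1\|\le1$,
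\begin{equation}\label{eq:G}
\|P_jG(M)\|\le C\sigma_j\qquad(\ell\le j\le r-1).
\end{equation}
Indeed, by \eqref{eq:par},
\[
\|G(M)\|\le C(a^{1-r}+a\lambda_{r-1})\le C\sigma_{r-1}.
\]
For $j\le r-2$, the first summand of $G(M)$ has no $z^j$-term. Therefore
\[
[G(M)]_j=a\sum_{i=0}^j\lambda_{i+1}[M]_{i+1}\,[1/u]_{j-i},
\]
which is at most $Ca\lambda_{j+1}=C\sigma_j$ in modulus. This proves \eqref{eq:G}. The same formula shows that $P_0G(M)=0$ for all $M$ when $\ell=1$.

Since $\Lambda1=0$, for $\|M-1\|\le p/2$ we get
\[
\|M^x-M\|\le\lambda_{r-1}+2\|G(M)\|\le Ca^{1-r}\le p/2 .
\]
This proves (i).

For (ii), the recursion shows that, for $t\le T$, $M_t-1$ equals
\[
E_t:=\sum_{s=1}^t(I-\Lambda)^{t-s}\,h(\eta_s)\,G(M_{s-1})\1_{\{s\le T\}}.
\]
Fix $t\le n$ and $\ell\le j\le r-1$. Then $P_jE_t$ is a sum of martingale differences with norms at most $C\sigma_j(1-\lambda_j)^{t-s}$. The squares of these bounds sum to at most $C\sigma_j^2/\lambda_j=C/K$ if $j>\ell$, and to at most $Cn\sigma_\ell^2\le C/K$ if $j=\ell$.

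On $\{T\le n\}$, one of these at most $rn$ sums has norm larger than $p/(2r)$. Lemma \ref{lem:pinelis} gives $\P(T\le n)\le2rn\,e^{-cp^2K}$, and $p^2K=(\log n)^2$.
\end{proof}

\subsection{The coupling}

\begin{proposition}\label{prop:upper}
For $\ell\in\{0,1\}$ and large $n$, there is a causal coupling with
\[
\P\big(\Delta_n>2n^{1/\kappa_\ell}(\log n)^{10}\big)\le\1_{\{\ell=0\}}(\log n)^{-2}+Ce^{-c(\log n)^2}.
\]
\end{proposition}

\begin{proof}
Let $w:=1-p$ if $\ell=0$, and $w:=1$ if $\ell=1$. Adjoin to $\R$ a point $\dagger$, with $\dagger\pm x=\dagger$. Call $M$ \emph{admissible} if $\|M-1\|\le p$ and, in case $\ell=1$, also $M(0)=1$. For such $M$ and large $n$, Lemma \ref{lem:kernel} gives
\begin{equation}\label{eq:pos}
\tfrac12\varphi_a\le\rho[M]\le2\varphi_a.
\end{equation}
Moreover, $w\int\rho[M]=wM(0)\le1$. Thus
\[
Q[M]:=w\rho[M](y)\,\de y+(1-wM(0))\,\delta_\dagger
\]
is a probability measure on $\R\cup\{\dagger\}$. By Lemma \ref{lem:stable}(i), on $\{t\le T\}$ the series $M_{t-1}$ and all the series $M_{t-1}^x$ are admissible.

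Suppose that $M$ and all $M^x$ are admissible. Let $Z\sim Q[M]$ and $\xi\sim\mu$ be independent. Let $\eta\sim\nu$, and let $Z'$ have conditional law $Q[M^\eta]$ given $\eta$. Then
\begin{equation}\label{eq:same}
Z+\xi\overset{d}{=}Z'+\eta .
\end{equation}
On $\R$ this is Lemma \ref{lem:identity}, and the masses at $\dagger$ agree because both sides have total mass one. Let $\Gamma_M(y,\cdot)$ be the conditional law of $\eta$ given $Z'+\eta=y$. Explicitly, $\Gamma_M(y,\de x)$ is proportional to $\rho[M^x](y-x)\,\nu(\de x)$ for $y\in\R$. For $y=\dagger$, which occurs only if $\ell=0$, it is proportional to $(1-wM^x(0))\,\nu(\de x)$.

We now define the coupling. Draw $Z_0\sim Q[1]$ independently of the i.i.d.\ sequence $(\xi_t)$. At time $t$, using fresh randomness, proceed as follows.
\begin{itemize}
\item If $t\le T$, draw $\eta_t$ from $\Gamma_{M_{t-1}}(Z_{t-1}+\xi_t,\cdot)$ and set $Z_t:=Z_{t-1}+\xi_t-\eta_t$.
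\item If $t>T$, draw $\eta_t$ from $\nu$, independently of everything so far.
\end{itemize}
The event $\{t\le T\}$ belongs to $\cF_{t-1}$, so this rule is well defined. It uses no future input, so \ref{III} holds.

We show by induction that, on $\{t\le T\}$, the conditional law of $Z_t$ given $\cF_t$ is $Q[M_t]$. This is true for $t=0$. Suppose it holds at time $t-1$, and condition on $\cF_{t-1}$ on the event $\{t\le T\}$. The step $\xi_t$ is independent of $Z_{t-1}$ and $\cF_{t-1}$. By \eqref{eq:same} with $M=M_{t-1}$, the variable $Z_{t-1}+\xi_t$ has the law of $Z'+\eta$. By the choice of $\Gamma_M$, the pair $(\eta_t,Z_t)$ then has the law of $(\eta,Z')$. This completes the induction. It also shows that $\eta_t$ has conditional law $\nu$ given $\cF_{t-1}$, so \ref{I} holds.

On $\{Z_0\ne\dagger,\ T>n\}$ we have $D_t=Z_t-Z_0$ for all $t\le n$. By \eqref{eq:pos} and the tail bound for $\varphi$,
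\[
\P\big(t\le T,\ Z_t\in\R,\ |Z_t|>a(\log n)^4\big)\le Ce^{-c(\log n)^2}.
\]
Take a union bound over $0\le t\le n$, and add $\P(Z_0=\dagger)=1-w$ and the bound of Lemma \ref{lem:stable}(ii). Since $2^{r-\ell}\le\kappa_\ell$, we have $a\le n^{1/\kappa_\ell}(\log n)^6$, and the claim follows.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:as} and \ref{thm:Lq}]
Take $\ell=0$, and concatenate independent couplings from Proposition \ref{prop:upper} on consecutive blocks of lengths $2^j$. On the first few blocks, use independent walks. The result is causal. The failure probability on block $j$ is $O(j^{-2})$, so almost surely only finitely many blocks fail. Summing the errors of the blocks that meet $\{1,\dots,n\}$ proves Theorem \ref{thm:as}(i).

For Theorem \ref{thm:Lq}, take $\ell=1$. On the failure event, use the Cauchy--Schwarz inequality and the crude bound $\|\Delta_n\|_{2q}\le Cn$.
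\end{proof}

\section{The adapted Donsker theorem}\label{sec:donsker}

If blocks of length $k$ are coupled independently, each block contributes a rounding error of order one, because the walk lives on a lattice. The total error is then of order $\sqrt{n/k}$. We smooth each block sum with a noisy preview of the next one and subtract the preview one block later. The smoothing terms telescope, and the remaining error is a conditional Wasserstein distance.

\subsection{Setting and preliminary estimates}

Let $U_j:=(S_{jk}-S_{(j-1)k})/\sqrt k$ for $j\ge1$, and let $N_0,N_1,\dots$ be independent standard normal variables, independent of $S$. Put $s^2:=C_0(\log k)/k$, where $C_0$ is the constant in Lemma \ref{lem:chi} below. We take $k$ so large that $s\le1/2$. Define
\[
R_j:=sU_{j+1}+\sqrt{1-s^2}\,N_j,\qquad W_j:=U_j-sR_{j-1}+sR_j .
\]
Let $\pi$ be the law of $(R_{j-1},W_j)$. It does not depend on $j$, and its conditional laws $\pi_x$ are continuous. The following estimate is proved in Appendix \ref{app:chi}.

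\begin{lemma}\label{lem:chi}
There are universal constants $C_0,C$ such that, for large $k$ and $\alpha^2:=1-s^2/2$, the law $\varrho$ of $\alpha U_1+\sqrt{1-\alpha^2}\,N_0$ satisfies $H(\varrho\,|\,\gamma)\le Ck^{-2}$.
\end{lemma}

\begin{lemma}\label{lem:CW}
For large $k$, we have $\CW_2(\pi,\pi_1\otimes\gamma)\le C/k$.
\end{lemma}

\begin{proof}
The vector $(R_0,W_1)$ has identity covariance matrix. It is the sum of $A(U_1,U_2)^\top$ and an independent centered Gaussian vector, where
\[
A=\begin{pmatrix}s&0\\1-s^2&s^2\end{pmatrix}.
\]
The Gaussian vector therefore has covariance $I-AA^\top$. The squared operator norm of $A$ is at most the sum of its squared entries, which is $1-s^2+2s^4\le\alpha^2$.

Consider the Markov kernel that maps $x\in\R^2$ to the normal law with mean $Ax/\alpha$ and covariance $I-AA^\top/\alpha^2$. It sends $\varrho\otimes\varrho$ to $\pi$, and $\gamma\otimes\gamma$ to itself. By the data processing inequality, $H(\pi|\gamma\otimes\gamma)\le2H(\varrho|\gamma)$. Now apply Lemmas \ref{lem:KR} and \ref{lem:chi}.
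\end{proof}

\subsection{The coupling and its rate}

In the next proposition time is not rescaled, and $S_t:=S_{\lfloor t\rfloor}$.

\begin{proposition}\label{prop:lag}
There is $k_0$ such that, for $k_0\le k\le n$, there is a coupling of $S$ and $B$ that is bicausal with look-ahead $2k$ and satisfies
\[
\E\sup_{t\le n}|S_t-B_t|\le C\Big(\frac{\sqrt n}k+\log n\Big).
\]
\end{proposition}

\begin{proof}
Independently for each $j$, draw $U_j$. Then draw the steps of block $j$ together with a Brownian bridge $\beta_j$ from the coupling of Lemma \ref{lem:bridge}, with $b=\sqrt kU_j$. The conditional law of $\beta_j$ does not depend on $U_j$, so the two are independent. Take the $N_j$ independent of all blocks and bridges. With $F_x$ the distribution function of $\pi_x$, set
\[
V_j:=\Phi^{-1}\big(F_{R_{j-1}}(W_j)\big),\qquad
B_{(j-1)k+t}:=B_{(j-1)k}+\frac t{\sqrt k}V_j+\beta_j(t),\quad0\le t\le k,
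\]
starting from $B_0=0$.

\emph{Bicausality.} Let $\cH_j$ be generated by $R_0,\dots,R_j$ and by the steps and bridges of blocks $1,\dots,j$. Apart from $R_{j-1}$, the generators of $\cH_{j-1}$ are jointly independent of $(U_j,U_{j+1},N_{j-1},N_j)$. Hence $W_j$ has conditional law $\pi_{R_{j-1}}$ given $\cH_{j-1}$, and $V_j$ is standard normal and independent of $\cH_{j-1}$. The bridge $\beta_j$ is independent of $(\cH_{j-1},V_j)$, and $(V_j,\beta_j)$ is $\cH_j$-measurable. So $B$ is a Brownian motion whose increments after time $jk$ are independent of $\cH_j$.

In the other direction, the steps of $S$ after time $(j+1)k$ are independent of $\cH_j$ and the steps of block $j+1$, taken together. For $t\in[(j-1)k,jk)$, both paths up to time $t$ are $\cH_j$-measurable, and $t+2k\ge(j+1)k$. Thus the increments of either process after time $t+2k$ are independent of the pair formed by its own path up to $t+2k$ and the other path up to $t$. This gives bicausality.

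\emph{The error at the ends of blocks.} With $e_j:=V_j-W_j$, telescoping gives
\[
B_{jk}-S_{jk}=\sqrt k\sum_{i\le j}e_i+\sqrt k\,s\,(R_j-R_0).
\]
The variable $e_j$ is centered and is a function of $(U_j,U_{j+1},N_{j-1},N_j)$. So the $e_j$ with even indices are i.i.d., as are those with odd indices. By Lemmas \ref{lem:KR} and \ref{lem:CW}, $\|e_j\|_2\le C/k$. With $J:=\lceil n/k\rceil$, Doob's inequality gives
\[
\sqrt k\;\E\max_{j\le J}\Big|\sum_{i\le j}e_i\Big|\le C\sqrt{kJ}/k\le C\sqrt n/k.
\]
The $R_j$ satisfy $\E e^{\lambda R_j}\le e^{\lambda^2/2}$. Hence
\[
\sqrt k\,s\,\E\max_{j\le J}|R_j|\le C\sqrt{\log k\,\log n}\le C\log n.
\]

\emph{The error inside blocks.} At integer times, $S-B$ is the linear interpolation of its values at the ends of the block, plus the bridge error of Lemma \ref{lem:bridge}. For a small fixed $\lambda$ we have $\E\exp(C\lambda^2U_j^2)\le2$. So the maximal bridge error in one block has an exponential moment bounded by $2k^C$, and its maximum over the $J$ blocks has mean at most $C\log n$. Finally, $\E\sup_{t\le n}|B_t-B_{\lfloor t\rfloor}|\le C\sqrt{\log n}$.
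\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:donsker}]
For the upper bound, take $k=\lceil\sqrt n\rceil$ and rescale. The coupling is $(2k/n)$-bicausal, with mean error at most $C\log n/\sqrt n$.

The lower bound holds for all couplings, by the classical argument \cite{Bartfai}. Work in unscaled time and let $m:=\lfloor(\log n)/4\rfloor$. Then $\P(B_m\ge2m)\ge c(nm)^{-1/2}$. So, with probability tending to one, $B$ increases by at least $2m$ on one of $\lfloor n/m\rfloor$ disjoint intervals of length $m$ with integer endpoints. The walk increases by at most $m$ there. Hence $|S-B|\ge m/2$ at one of the two endpoints.
\end{proof}

\section{Optimal stopping}\label{sec:stop}

\begin{lemma}\label{lem:snell}
Let $(\xi_t)$ be adapted to a filtration $(\mathcal K_t)$, with $\xi_t$ independent of $\mathcal K_{t-1}$. Let $f_t=f_t(\xi_1,\dots,\xi_t)$, $0\le t\le n$, be integrable. Then $\sup_\tau\E f_\tau$ is the same over $(\mathcal K_t)$-stopping times as over stopping times of $(\xi_t)$.
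\end{lemma}

\begin{proof}
The Snell envelope of $(f_t)$ in the filtration of $(\xi_t)$ dominates $(f_t)$. By the independence assumption, it is also a $(\mathcal K_t)$-supermartingale. Optional stopping gives one inequality, and the other is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stop}]
Take a causal coupling of a $\mu$-walk $X$ and a $\nu$-walk $Y$, and define $X^n$ like $Y^n$. Every stopping time of $Y$ is a $(\cG_t)$-stopping time. By Lemma \ref{lem:snell},
\[
\sV_n(\nu)-\sV_n(\mu)\le\E\max_{t\le n}|\Psi(t/n,Y^n)-\Psi(t/n,X^n)|.
\]
By Doob's inequality, $\E e^{4L\|X^n\|_\infty}$ and $\E e^{4L\|Y^n\|_\infty}$ are bounded for large $n$. So \eqref{eq:lip} and H\"older's inequality bound the right-hand side by $C\|\Delta_n\|_2/\sqrt n$. Applying Theorem \ref{thm:Lq} to both pairs $(\gamma,\nu)$ and $(\nu,\gamma)$ gives
\[
|\sV_n(\nu)-\sV_n(\gamma)|\le Cn^{-1/2+1/\kappa_1}(\log n)^{10}.
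\]

It remains to compare $\sV_n(\gamma)$ with $\sV$. Realize the rescaled Gaussian walk as $B^n_t:=B_{\lfloor nt\rfloor/n}$. For a stopping time $\tau$ of $B$, put $\tau':=\lceil n\tau\rceil/n$. By \eqref{eq:lip} and the standard moment bound for the modulus of continuity of $B$,
\[
\E|\Psi(\tau,B)-\Psi(\tau',B^n)|\le C\sqrt{\log n/n}.
\]
Lemma \ref{lem:snell}, applied to the Brownian filtration at the grid times, gives $\E\Psi(\tau',B^n)\le\sV_n(\gamma)$. Conversely, every stopping time of the Gaussian walk is, after rescaling, a stopping time of $B$ with $\tau'=\tau$. Hence $|\sV-\sV_n(\gamma)|\le C\sqrt{\log n/n}$.
\end{proof}

\appendix

\section{An auxiliary density}\label{app:kernel}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
By scaling, we may take $a=1$. There is a real even function $\zeta$, supported in $[-1/2,1/2]$ and equal to one on $[-1/4,1/4]$, with $\|\zeta^{(j)}\|_\infty\le C^{j+1}j^{3j/2}$ for all $j\ge0$; see \cite[Sections 1.3--1.4]{Hormander}.

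Suppose that $g$ is supported in $[-1/2,1/2]$ and $\|g^{(j)}\|_\infty\le AC^jj^{3j/2}$ for all $j$. Integrating by parts $\lfloor c|x|^{2/3}\rfloor$ times, with $c$ small, shows that its inverse Fourier transform satisfies
\begin{equation}\label{eq:gevrey}
|\check g(x)|\le CAe^{-c|x|^{2/3}}.
\end{equation}

Let $\chi$ be the square of the inverse Fourier transform of $\zeta(4\,\cdot)$, normalized to be a probability density. Then $\hat\chi$ is supported in $[-1/4,1/4]$, and $\chi(x)\le Ce^{-c|x|^{2/3}}$. Define $\varphi:=\chi*\frac14e^{-\sqrt{|\cdot|}}$. Since $\big|\sqrt{|x-y|}-\sqrt{|x|}\big|\le\sqrt{|y|}$, we have
\begin{equation}\label{eq:slow}
ce^{-\sqrt{|x|}}\le\varphi(x)\le Ce^{-\sqrt{|x|}},\qquad \varphi(x-y)\le C\varphi(x)e^{\sqrt{|y|}}.
\end{equation}

For $M\in\mathsf H$, we have $|M-1|\le2\|M-1\|$ on $\{|z|\le3/4\}$. By Cauchy's estimate, the $j$-th derivative of $\theta\mapsto M(i\theta)-1$ is bounded by $2\cdot4^jj!\,\|M-1\|$ on $[-1/2,1/2]$. By Leibniz's rule, $g(\theta):=(M(i\theta)-1)\zeta(\theta)$ satisfies \eqref{eq:gevrey} with $A=C\|M-1\|$.

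As $\zeta=1$ on the support of $\hat\varphi$, we have $\rho[M]-\varphi=\varphi*\check g$. This function is real because $g(-\theta)=\overline{g(\theta)}$. The asserted bound follows from \eqref{eq:gevrey} and \eqref{eq:slow}.
\end{proof}

\section{Remaining proofs}\label{app:chi}

\begin{proof}[Proof of Lemma \ref{lem:chi}]
We use the Hermite expansion of the $\chi^2$-divergence, as in \cite{BCG}. Let $\mathrm{He}_j$ be the monic Hermite polynomials for $\gamma$, and let
\[
f(z):=\E e^{zU_1-z^2/2}=\cosh(z/\sqrt k)^k\,e^{-z^2/2}=\sum_{j\ge0}\frac{\E\,\mathrm{He}_j(U_1)}{j!}z^j .
\]
By Mehler's formula, $\de\varrho/\de\gamma=\sum_j\alpha^j\,\E[\mathrm{He}_j(U_1)]\,\mathrm{He}_j/j!$. Let $\mathsf Z$ be a rotation invariant complex Gaussian variable with $\E|\mathsf Z|^2=1$. Then $|\mathsf Z|^2$ is standard exponential, and
\[
H(\varrho|\gamma)\le\int\Big(\frac{\de\varrho}{\de\gamma}-1\Big)^2\de\gamma
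=\sum_{j\ge1}\frac{\alpha^{2j}(\E\,\mathrm{He}_j(U_1))^2}{j!}=\E|f(\alpha\mathsf Z)-1|^2 .
\]

There is a universal $c_1>0$ such that, for $|z|\le c_1\sqrt k$, we have $f(z)=e^{g(z)}$ with $|g(z)|\le C|z|^4/k\le|z|^2/4$. Since $|e^g-1|\le|g|e^{|g|}$, the event $\{|\mathsf Z|\le c_1\sqrt k\}$ contributes at most
\[
Ck^{-2}\,\E\big[|\mathsf Z|^8e^{|\mathsf Z|^2/2}\big]\le Ck^{-2}.
\]
For all $z$, the bound $|\cosh(x+iy)|\le\cosh x\le e^{x^2/2}$ gives $|f(z)|\le e^{|z|^2/2}$. So the complementary event contributes at most
\[
4\int_{c_1^2k}^\infty e^{-(1-\alpha^2)t}\,\de t=\frac{8}{s^2}\,k^{-C_0c_1^2/2}.
\]
For $C_0:=6/c_1^2$, this is at most $Ck^{-2}$.
\end{proof}

\end{document}
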